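# A Lanczos $BF$ action without branch selection for generic Einstein spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a polynomial $BF$ action whose Euler–Lagrange equations imply both the Einstein and the Weyl–Lanczos equations, for any cosmological constant. No multiplier is set to zero by hand. The result holds under an explicit open condition on the metric, which generic Einstein spacetimes satisfy. On these spacetimes we also solve the Weyl–Lanczos equation in closed form. In the Ricci-flat case the potential is a local expression in the Weyl tensor and its derivatives, and otherwise it also involves a primitive of the volume form. Finally, we prove that the potential is unique up to local gauge transformations and a class in the third de Rham cohomology.

## Introduction

In the Plebanski formulation of General Relativity, the self-dual Weyl tensor is the multiplier of the simplicity constraints [1,2]. In four dimensions this tensor also has a first-order potential, introduced by Lanczos [3]. Its existence is proved by solving partial differential equations [4–6], and its gauge freedom has been described by solutions of a wave equation [6]. Explicit potentials are known for spacetimes with special congruences, symmetries or Petrov types [7–9], but we know of no formula for a generic vacuum spacetime. Lanczos' own variational derivation treats the curvature as an independent variable [3,10].

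Recently, Espín, Jiménez Cano, Olmedo and Torres Manso combined the two structures [11]. For Ricci-flat spacetimes, they gave a $BF$ action that reproduces the Einstein and Weyl–Lanczos equations on the branch where three multipliers vanish. They left uniqueness open. As we explain below, their action alone leaves the potential undetermined, and the Weyl–Lanczos equation comes entirely from the choice of branch.

In this letter we remove that choice for generic metrics and allow a cosmological constant. We first reduce the Weyl–Lanczos equation to a system of rank two. We then solve this system (Result I) and classify its solutions (Result II). The same reduction leads to the new action (Result III).

Several ingredients come from earlier work. The Bianchi identities in the Weyl eigenframe appear in Refs. [12,13]. Bell and Szekeres showed that spin-2 test fields on a sufficiently general vacuum are constant multiples of the Weyl tensor [14], a fact applied to the Lanczos wave equation in Ref. [8]. Solving a generic underdetermined system by differentiation alone is an idea of Gromov [15]. Turning a coupling into an integration constant by means of a 3-form is the Henneaux–Teitelboim mechanism [16], applied to a topological density in Ref. [17].

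## The Lanczos gauge potential in the principal frame

Let $\mathcal M$ be a connected, oriented, noncompact 4-manifold. All fields are smooth and complex, and reality conditions are imposed on solutions, as usual. For an $SO(3,\mathbb C)$ connection we write $DX^I=dX^I+\varepsilon^{IJK}A^J\wedge X^K$, with curvature $F^I$. Consider 2-forms satisfying

$$B^I\wedge B^J=\delta^{IJ}\nu,\qquad DB^I=0, \tag{1}$$

with $\nu$ nowhere zero. They define a metric, $\nu$ is a constant multiple of its volume form, and $A^I$ is its self-dual Levi-Civita connection [2].

Since $D^2B=0$, the matrix $F^I\wedge B^J$ is symmetric. Its traceless part is $W^{IJ}\nu$, where $W$ is the self-dual Weyl tensor. With $s=-\Lambda/3$, we define

$$G^I\equiv F^I-sB^I\equiv W^{IJ}B^J+E^I,\qquad DG^I=0. \tag{2}$$

The matrix $E^I\wedge B^J$ is pure trace, and the Einstein equations read $E^I=0$.

For 1-forms $L^I$, the Weyl–Lanczos equation is

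$$\mathcal PL=W,\qquad (\mathcal PL)^{IJ}\nu\equiv B^{\langle I}\wedge DL^{J\rangle}, \tag{3}$$

where angle brackets denote the symmetric traceless part. This is the equation of Ref. [11], up to a constant rescaling of $L$. The algebraic condition $B^I\wedge L^I=0$ used there can always be restored without changing $\mathcal PL$ (see the Appendix).

Let us now assume Petrov type I, so that $W$ has distinct eigenvalues. Locally we rotate $B^I$ to the principal frame, where $W=\mathrm{diag}(w_1,w_2,w_3)$. Lower-case indices refer to this frame. They are summed only when indicated, and $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$.

We identify diagonal traceless matrices with vectors in $V=\{v\in\mathbb C^3:\sum v_i=0\}$, and set

$$n_i\equiv w_j-w_k,\qquad q\equiv w\cdot w=\mathrm{Tr}\,W^2. \tag{4}$$

Then $w\cdot n=0$ and $n\cdot n=3q$. Hence $w$ and $n$ form a basis of $V$ when $q\neq0$.

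In this frame the connection is a tensor, since $A^k=(DW)^{ij}/n_k$. As shown in the Appendix, there are unique 1-forms $a_i$ with

$$a_i\wedge B^j=-A^i\wedge B^k,\qquad a_i\wedge B^k=A^i\wedge B^j. \tag{5}$$

In terms of them, $DB=0$ becomes $dB^i=-(a_j+a_k)\wedge B^i$. We introduce a symmetric matrix of 1-forms $\mathbf a$, which preserves $V$, and two derivatives:

$$(\mathbf av)_i\equiv a_j(v_i-v_k)+a_k(v_i-v_j),\qquad \mathcal D_\pm\equiv d\pm\mathbf a\wedge. \tag{6}$$

Let $m$ be a diagonal traceless matrix, and let $K_i\equiv B^i\wedge L^i$. Substituting Eq. (5) in the definition of $D$ gives

$$D(mB)^i=(\mathcal D_-m)_i\wedge B^i, \tag{7}$$

$$B^i\wedge DL^i=(\mathcal D_+K)_i. \tag{8}$$

The 3-forms $K_i$ determine $L^i$ algebraically, because wedging with $B^i$ is an isomorphism from 1-forms to 3-forms. If $K$ takes values in $V$, the right side of Eq. (8) is the diagonal of $(\mathcal PL)\nu$.

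The off-diagonal components can be adjusted separately. For scalars $\phi^I$, the identity $D^2\phi^I=\varepsilon^{IJK}F^J\phi^K$ yields

$$(\mathcal PD\phi)^{ii}=0,\qquad (\mathcal PD\phi)^{ij}=-\tfrac12n_k\phi^k. \tag{9}$$

We also need the algebraic identity, proved in the Appendix,

$$\mathbf a\wedge\mathbf a\,w=-\varpi\,n,\qquad \varpi\equiv(a_1-a_3)\wedge(a_2-a_3). \tag{10}$$

So far we have not used the Einstein equations. When they hold, $D(WB)=DG=0$. This has two consequences:

$$dw=\mathbf a\,w, \tag{11}$$

$$dQ(L)=\mathrm{Tr}(W\,\mathcal PL)\,\nu,\qquad Q(L)\equiv W^{IJ}B^I\wedge L^J. \tag{12}$$

We call an Einstein metric *regular* at a point if it is of type I there, with $q\ne0$ and $\varpi\ne0$.

This is the generic situation. The twelve components of the $a_i$ are equivalent to the twelve components of $DW$ allowed by the Bianchi identity. These are free data at a point of an Einstein spacetime [18]. Thus $\varpi$ vanishes only when two unconstrained covectors happen to be parallel. The Appendix gives an exact vacuum solution that is regular everywhere.

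## Lanczos potential in closed form

In this section the metric is Einstein and regular on $\mathcal M$. Take a symmetric traceless matrix $f$, with diagonal $f_{\rm d}\in V$, and a 3-form $C$ such that $dC=\mathrm{Tr}(Wf)\nu$. Define successively

$$\varpi\wedge N=\frac{(n\cdot dw)\wedge C}{3q^2}-\frac{n\cdot f_{\rm d}}{6q}\,\nu, \tag{13a}$$

$$B^i\wedge\tilde L^i=K_i=\frac{w_i}{q}\,C+w_i\,dN+2\,dw_i\wedge N, \tag{13b}$$

$$\mathcal R(f,C)=\tilde L+D\phi,\qquad \phi^k=\frac{2}{n_k}\big(\mathcal P\tilde L-f\big)^{ij}. \tag{13c}$$

Equation (13a) is one algebraic condition on a 2-form $N$. To solve it, we fix $N_0$ with $\varpi\wedge N_0=\nu$ and take $N$ proportional to $N_0$.

For a real Lorentzian metric there is a canonical choice. The principal tetrad defines a positive definite metric, and we take $N_0$ proportional to the Hodge dual of $\bar\varpi$ in that metric. For a complex metric, $N_0$ can be built with a partition of unity.

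Different principal frames are related by constant signed permutations. Under odd permutations $n$, $\varpi$ and $N_0$ all acquire a minus sign, so $N$ is unchanged. Therefore $\mathcal R$ is a globally defined linear differential operator. We claim that

$$\mathcal P\mathcal R(f,C)=f,\qquad Q(\mathcal R(f,C))=C+\text{exact}. \tag{14}$$

To prove this, we apply $\mathcal D_+$ to the two parts of $K$. By Eq. (11),

$$\mathcal D_+\Big(\frac wq\,C\Big)=\frac wq\,dC+\Big(\frac{2\,dw}{q}-\frac{w\,dq}{q^2}\Big)\wedge C=\frac{w\cdot f_{\rm d}}{q}\,w\,\nu+\frac{2n}{3q^2}\,(n\cdot dw)\wedge C. \tag{15}$$

In the last step we expanded $dw$ in the basis $w,n$ and used $dq=2w\cdot dw$. By Eqs. (10) and (11),

$$\mathcal D_+(w\,dN+2\,dw\wedge N)=2\,\mathbf a\wedge dw\wedge N=-2n\,\varpi\wedge N. \tag{16}$$

Adding these expressions and using Eq. (13a), we obtain

$$\mathcal D_+K=\Big(\frac{w\cdot f_{\rm d}}{q}\,w+\frac{n\cdot f_{\rm d}}{3q}\,n\Big)\nu=f_{\rm d}\,\nu .$$

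Hence $\mathcal P\tilde L$ has the correct diagonal. By Eq. (9), adding $D\phi$ corrects the off-diagonal entries and leaves the diagonal unchanged. Finally, $Q(\tilde L)=w\cdot K=C+d(qN)$ and $Q(D\phi)=d(W^{IJ}B^I\phi^J)$. This proves Eq. (14).

For $f=W$ we need a primitive of $q\nu$. On an Einstein spacetime $F^I\wedge F^I=(q+3s^2)\nu$. Moreover, the Chern–Simons form in the principal frame is a globally defined tensor, since it is invariant under constant rotations. We have thus shown the following.

**Result I.** *On a regular Einstein spacetime, $L=\mathcal R(W,C)$ is a Lanczos potential, where*

$$C=\sum_iA^i\wedge F^i-A^1\wedge A^2\wedge A^3-3s^2\,T,\qquad dT=\nu. \tag{17}$$

*For $\Lambda=0$ no integration is needed, and $L$ is a local expression in the Weyl tensor and its first four covariant derivatives.*

For $\Lambda\neq0$, the 3-form $T$ exists because $\mathcal M$ is noncompact.

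We turn to uniqueness. Two potentials differ by a solution of $\mathcal P\ell=0$. We call $\ell$ *pure gauge* if it is a sum of such solutions, each compactly supported in one member of a locally finite family of coordinate balls. This includes everything generated from arbitrary functions by a linear differential operator with values in $\ker\mathcal P$.

**Result II.** *On a regular Einstein spacetime, a solution of $\mathcal P\ell=0$ is pure gauge if and only if the closed 3-form $Q(\ell)$ is exact. The Lanczos potentials modulo gauge form an affine space over $H^3(\mathcal M;\mathbb C)$.*

Suppose first that $\ell$ is pure gauge. Each summand gives a closed 3-form with compact support in a ball. Since $H^3_c(\mathbb R^4)=0$, this form has a primitive supported in the same ball. The sum of these primitives is a primitive of $Q(\ell)$.

Conversely, let $Q(\ell)=d\omega$, and take a partition of unity $\eta_\mu$ subordinate to a locally finite cover by balls. Define

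$$\ell_\mu=\eta_\mu\ell-\mathcal R\big(\mathcal P(\eta_\mu\ell),\;Q(\eta_\mu\ell)-d(\eta_\mu\omega)\big). \tag{18}$$

The arguments of $\mathcal R$ are admissible by Eq. (12). Each $\ell_\mu$ is supported in a ball and satisfies $\mathcal P\ell_\mu=0$ by Eq. (14). Their sum is $\ell-\mathcal R(0,0)=\ell$.

Lastly, for any closed 3-form $C$, the field $\mathcal R(0,C)$ lies in $\ker\mathcal P$ and realizes the class of $C$. This completes the proof.

In particular, let $\mathcal M=\mathbb R\times\Sigma$. If $\Sigma$ is noncompact, the potential is unique up to gauge. If $\Sigma$ is closed, the only invariant not fixed by the metric is the number $\int_\Sigma Q(L)$.

## Lanczos $BF$ action

Let us first examine the Lagrangian of Ref. [11]. Apart from an algebraic constraint on $L$ and complex conjugation, it reads

$$B^I\wedge F^I+\Upsilon^{IJ}B^{\langle I}\wedge B^{J\rangle}+\lambda^I\wedge D\alpha^I+\chi^I\wedge(B^I-\alpha^I). \tag{19}$$

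Here the 2-forms $\alpha^I$ are built from a tetrad, and $\Upsilon$ contains the derivatives of $L$. Since $\alpha^{\langle I}\wedge\alpha^{J\rangle}=0$, the second term equals $\Upsilon^{\langle IJ\rangle}(B+\alpha)^I\wedge(B-\alpha)^J$. A shift of $\chi$ therefore removes it, and $L$ survives only in its algebraic constraint. Any $L$ obeying that constraint solves the field equations for a suitable $\chi$. Equation (3) follows only after choosing $\chi=0$.

The obvious remedy is to impose Eq. (3) with a multiplier $m$. Varying $L$ then gives $D(mB)=0$. On an Einstein spacetime this equation always admits $m\propto W$, so it cannot force $m=0$. Our strategy is to give this mode its own multiplier $\kappa$, coupled so that a constant $\kappa$ does not alter the Einstein equations. We take $S=\int_{\mathcal M}\mathbb L$, with

$$\begin{aligned}\mathbb L={}&B^I\wedge F^I-\tfrac12(\Psi^{IJ}+s\delta^{IJ})B^I\wedge B^J+\lambda^I\wedge DB^I\\&+(m^{IJ}B^J+\kappa G^I)\wedge(G^I-DL^I)+\rho\,m^{IJ}B^I\wedge G^J,\end{aligned} \tag{20}$$

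where $G^I=F^I-sB^I$. The fields are as follows.

- $B^I$ are 2-forms, and $A^I$, $L^I$, $\lambda^I$ are 1-forms. No tetrad or Hodge dual is needed.
- $\Psi$ and $m$ are symmetric traceless matrices, and $\kappa$ and $\rho$ are scalars.
- The configuration space is defined by $B^I\wedge B^I\neq0$ and $1-2s\kappa\neq0$. The second condition keeps the effective Newton constant finite, and is empty for $\Lambda=0$.

Since we cannot assume the Einstein equations, we need a notion of regularity for an arbitrary metric. Suppose it is of type I with $q\ne0$. Define linear maps $\mathsf E_i$ on 1-forms by $\xi\wedge E^i=(\mathsf E_i\xi)\wedge B^i$, and set

$$\begin{gathered}\Big(q+\sum_iw_i\mathsf E_i\Big)\beta=-w\cdot\mathcal D_-n,\qquad 3q\,\theta=-n\cdot\mathcal D_-n-\sum_in_i\mathsf E_i\beta,\\ \Theta\equiv d\beta+\theta\wedge\beta.\end{gathered} \tag{21}$$

The metric is *regular* where the operator acting on $\beta$ is invertible and $\Theta\ne0$. This is an open condition on the metric and its first four derivatives. It involves neither $L$ nor the multipliers.

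For Einstein metrics this agrees with our earlier definition. Indeed, $\mathsf E_i=0$ gives $\mathcal D_-n=-\beta w-\theta n$. Together with $\mathcal D_-w=0$, this implies $w\cdot\mathcal D_-^2n=-q\Theta$.

On the other hand, $\mathcal D_-^2=-d\mathbf a+\mathbf a\wedge\mathbf a$. The first matrix is symmetric and the second is antisymmetric. Differentiating Eq. (11) gives $d\mathbf a\,w=\mathbf a\wedge\mathbf a\,w$. Thus $w\cdot\mathcal D_-^2n=-2n\cdot(\mathbf a\wedge\mathbf a\,w)=6q\varpi$, and

$$\Theta=-6\varpi. \tag{22}$$

**Result III.** *Every solution of the Euler–Lagrange equations of (20) whose metric is regular on a dense subset of $\mathcal M$ satisfies*

$$E^I=0,\qquad \mathcal PL=W, \tag{23a}$$

$$m=0,\quad\rho=0,\quad d\kappa=0,\quad\lambda=-s\kappa L,\quad\Psi=(1-2s\kappa)\,\mathcal PL. \tag{23b}$$

*Perturbations of such a solution that obey the linearized Euler–Lagrange equations also obey the linearization of Eqs. (23). Conversely, every Einstein metric of any Petrov type, with any Lanczos potential and any admissible constant $\kappa$, gives a solution through Eq. (23b).*

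We begin the proof with the equations of $\Psi$ and $\lambda$, which are Eqs. (1). Thus Eqs. (2)–(10) apply to every solution on its type I region. The equations of $m$, $\kappa$, $\rho$ and $L$ are then, respectively,

$$\mathcal PL=(1+\rho)W, \tag{24}$$

$$G^I\wedge(G^I-DL^I)=0, \tag{25}$$

$$\mathrm{Tr}(mW)=0, \tag{26}$$

$$D(mB)^I+d\kappa\wedge G^I=0. \tag{27}$$

Apply $D$ to Eq. (27). Since $DG=0$, we obtain $\varepsilon^{IJK}F^J\wedge(mB)^K=0$, which says $[W,m]=0$. Near a regular point, $m$ is therefore diagonal in the principal frame. By Eq. (26), it equals $\tau n$ for some function $\tau$. Using Eq. (7), Eq. (27) becomes

$$n_i\,d\tau+\tau(\mathcal D_-n)_i+(w_i+\mathsf E_i)\,d\kappa=0. \tag{28}$$

Contracting with $w_i$ gives $d\kappa=\tau\beta$. Contracting with $n_i$ then gives $d\tau=\tau\theta$. It follows that

$$0=d(\tau\beta)=\tau\,\Theta .$$

Hence $m=0$ and $d\kappa=0$ at all regular points. By continuity, both hold on all of $\mathcal M$.

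Next we vary $A$ and $B$, which we may now do with $m=0$ and $\kappa$ constant. The forms $F^I\wedge F^I$ and $F^I\wedge DL^I$ are total derivatives, and so is $B^I\wedge DL^I-L^I\wedge DB^I$. Dropping them, the Lagrangian reduces to

$$(1-2s\kappa)\Big(B^I\wedge F^I-\frac s2B^I\wedge B^I\Big)-\frac12\Psi^{IJ}B^I\wedge B^J+\tilde\lambda^I\wedge DB^I, \tag{29}$$

where $\tilde\lambda=\lambda+s\kappa L$. Given $DB=0$, the equations of $A$ and $B$ are

$$\varepsilon^{IJK}\tilde\lambda^J\wedge B^K=0,\qquad (1-2s\kappa)G^I-\Psi^{IJ}B^J+D\tilde\lambda^I=0. \tag{30}$$

The first forces $\tilde\lambda=0$ (see the Appendix). The second then gives $\Psi=(1-2s\kappa)W$ and $E^I=0$.

With $G=WB$, Eqs. (24) and (25) combine into $\rho q=0$. Since $q\neq0$ on a dense set, $\rho=0$, and Eq. (24) is the Weyl–Lanczos equation. This establishes Eqs. (23). For the converse, Eqs. (1) and (23) solve Eqs. (24)–(27) and (30) by direct substitution.

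It remains to treat perturbations. On a background with $m=0$ and $d\kappa=0$, the pair $(\delta m,\delta\kappa)$ obeys the same linear equations (26) and (27). Hence $\delta m=0$ and $d\,\delta\kappa=0$. Each later step inverted a pointwise linear map that is invertible on a dense set, so it also applies to the linearized equations. This completes the proof.

## Discussion

For regular metrics, the action (20) yields the Einstein and Weyl–Lanczos equations with no restriction on the multipliers. The Plebanski matrix $\Psi$ becomes the derivative of the Lanczos potential as a consequence of the field equations. Because the linearized equations are also reproduced, the multipliers add no local perturbative modes.

Results I–III describe all solutions with an everywhere regular metric. Up to gauge, each consists of an Einstein metric, a constant $\kappa$, and a point in an affine space over $H^3(\mathcal M;\mathbb C)$. Once the metric is given, the potential therefore carries no further local information. The current $Q(L)$ plays the role of the Henneaux–Teitelboim 3-form, with $\kappa$ in place of the cosmological constant.

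There are limitations. Metrics that are not regular, including Minkowski and Kerr, solve our equations by the converse part of Result III. However, we have not excluded additional solutions with $m\neq0$ among non-regular metrics, and Results I and II do not apply there. Also, the potential of Result I need not satisfy the Lorenz gauge condition.

The action does not include matter, although the closed formula has a counterpart in that case. For any type I metric, let $\Omega=d\mathbf a+\mathbf a\wedge\mathbf a$, so that $\mathcal D_+^2=\Omega\wedge$. Suppose that the algebraic equation $\Omega\wedge Y=w\nu$ has a smooth solution, with $Y$ a $V$-valued 2-form. Then $K=\mathcal D_+Y$, followed by the step (13c) with $f=W$, gives a Lanczos potential. On regular Einstein spacetimes this equation has no solution, since $w\cdot(\Omega\wedge Y)=0$. This is why the Chern–Simons form is needed in Eq. (17).

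## Appendix: Exterior algebra and an example

*The forms $a_i$.* At each point, a simple nondegenerate triple can be written as $B^i=e^0\wedge e^i+e^j\wedge e^k$ in a complex coframe [2]. Define invertible maps on 1-forms by

$$\mathsf J_ie^0=e^i,\quad \mathsf J_ie^i=-e^0,\quad \mathsf J_ie^j=e^k,\quad \mathsf J_ie^k=-e^j .$$

Evaluating on the coframe gives $\mathsf J_i\xi\wedge B^j=-\xi\wedge B^k$ and $\mathsf J_i\xi\wedge B^k=\xi\wedge B^j$. Thus $a_i=\mathsf J_iA^i$ satisfies Eq. (5).

The same identities give

$$\tilde\lambda^j\wedge B^k-\tilde\lambda^k\wedge B^j=(\mathsf J_j\tilde\lambda^j+\mathsf J_k\tilde\lambda^k)\wedge B^i .$$

If this vanishes for all $i$, the three pairwise sums of the $\mathsf J_i\tilde\lambda^i$ vanish, so $\tilde\lambda=0$.

*The algebraic gauge.* For a vector field $X$, Eqs. (1) imply that $D\iota_XB^I$ is the covariant Lie derivative of $B^I$. Hence

$$B^{(I}\wedge D\iota_XB^{J)}=\tfrac12\delta^{IJ}\mathcal L_X\nu,\qquad B^{(I}\wedge\iota_XB^{J)}=\tfrac12\delta^{IJ}\iota_X\nu .$$

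The shift $L\to L-\iota_XB$ therefore preserves $\mathcal PL$ and $Q(L)$. The choice $\iota_X\nu=\frac23B^I\wedge L^I$ makes the shifted potential satisfy $B^I\wedge L^I=0$.

*Proof of Eq. (10).* Let $r_1=(0,1,-1)$, $r_2=(-1,0,1)$ and $r_3=(1,-1,0)$. Then $\mathbf a=\sum_ka_kP_k$ with $P_k=r_kr_k^{T}$. Since $\sum r_k=0$ and $r_k\cdot r_l=-1$ for $k\ne l$,

$$[P_1,P_2]=[P_2,P_3]=[P_3,P_1]=r_2r_1^T-r_1r_2^T\equiv Z .$$

Therefore $\mathbf a\wedge\mathbf a=(a_1\wedge a_2+a_2\wedge a_3+a_3\wedge a_1)Z=\varpi Z$. As $r_k\cdot w=n_k$, we have $Zw=n_1r_2-n_2r_1=-n$.

*A regular vacuum solution.* For $r>0$, consider the static Weyl solution

$$g=-e^{2z}dt^2+e^{-2z}\big[e^{-r^2}(dr^2+dz^2)+r^2dy^2\big].$$

Set $\Delta=\sqrt{9+4r^2}$ and $(\cos2\vartheta,\sin2\vartheta)=(3,-2r)/\Delta$. A principal coframe is

$$e^0=ie^zdt,\qquad e^1+ie^2=e^{-z-r^2/2-i\vartheta}(dr+i\,dz),\qquad e^3=re^{-z}dy,$$

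with $e^1$ and $e^2$ real. Up to a constant factor,

$$w=e^{2z+r^2}\Big(\frac{1-\Delta}{2},\frac{1+\Delta}{2},-1\Big),\qquad q=e^{4z+2r^2}(6+2r^2).$$

The eigenvalues are distinct, and $q\neq0$. From $dB^i=-(a_j+a_k)\wedge B^i$ we find

$$a_1+a_2=-\frac{dr}{r},\qquad a_1-a_2=\frac{(4r+3/r)\,dr+4\,dz}{\Delta},\qquad a_3=r\,dr+\Big(1-\frac{3}{\Delta^2}\Big)dz .$$

These forms satisfy Eq. (11), and they give $\varpi=8r\Delta^{-3}\,dr\wedge dz\neq0$.

## References

1. J. F. Plebanski, J. Math. Phys. **18**, 2511 (1977).
2. R. Capovilla, J. Dell, T. Jacobson and L. Mason, Class. Quantum Grav. **8**, 41 (1991).
3. C. Lanczos, Rev. Mod. Phys. **34**, 379 (1962).
4. F. Bampi and G. Caviglia, Gen. Relativ. Gravit. **15**, 375 (1983).
5. R. Illge, Gen. Relativ. Gravit. **20**, 551 (1988).
6. F. Andersson and S. B. Edgar, arXiv:gr-qc/9902080.
7. M. Novello and A. L. Velloso, Gen. Relativ. Gravit. **19**, 1251 (1987).
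8. S. B. Edgar and A. Höglund, arXiv:gr-qc/9601029.
9. F. Andersson, arXiv:gr-qc/0002016.
10. A. Baykal and B. Ünal, Eur. Phys. J. Plus **133**, 146 (2018).
11. D. Espín, A. Jiménez Cano, J. Olmedo and A. Torres Manso, arXiv:2609.29434.
12. A. Derdziński, Compositio Math. **49**, 405 (1983).
13. J. J. Ferrando and J. A. Sáez, J. Math. Phys. **47**, 112501 (2006).
14. P. Bell and P. Szekeres, Int. J. Theor. Phys. **6**, 111 (1972).
15. M. Gromov, *Partial Differential Relations* (Springer, 1986), Sec. 2.3.8.
16. M. Henneaux and C. Teitelboim, Phys. Lett. B **222**, 195 (1989).
17. N. Kaloper and A. Padilla, Phys. Rev. Lett. **118**, 061303 (2017).
18. R. Penrose, Ann. Phys. (N.Y.) **10**, 171 (1960).
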